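# Short proofs for compressed word problems in inverse monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lohrey proved that the compressed word problem for a free inverse monoid of finite rank at least two is $\Pi_2^p$-complete. We give a short proof that starts from quantified 3-CNF formulas and needs no earlier theorem on compressed words. Hardness holds because products and conjugates of idempotents compute unions and shifts of finite sets. Membership in $\Pi_2^p$ follows by comparing Munn trees modulo small integers. We also give direct proofs of Lohrey's PSPACE-completeness results for idempotent presentations and rational subsets.

## 1 Introduction

The word problem of a monoid asks whether two words over its generators are equal in the monoid. In the *compressed* word problem, each word is given by a straight-line program (SLP), a grammar that derives exactly one word, possibly of exponential length. This problem is in polynomial time for free monoids [13] and free groups [6].

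For the free inverse monoid $\mathrm{FIM}(\Gamma)$, Munn [11] showed that an element is determined by the endpoint of a path in the Cayley tree of the free group together with the set of nodes that the path visits. The main theorem of Lohrey [8] says that comparing compressed paths in this sense is $\Pi_2^p$-complete when $|\Gamma|\ge2$. The proof in [8], the only one we know of, rests on three further results:

- the $\Pi_2^p$-completeness of quantified subset sum [1];
- an SLP from [6] that lists all subset sums in lexicographic order;
- the polynomial time algorithm for free groups [6], which builds on Plandowski's equality test [13].

Our proof (Theorem 2) uses none of them. It needs only Munn's theorem, the standard complete problem for $\Pi_2^p$, and the classical embedding of free groups in $\mathrm{SL}_2(\mathbb Z)$.

For the lower bound we keep Lohrey's idea of marking numbers by $b$-edges on a line of $a$-edges. In [8], each universal assignment receives its own segment of the line, and the segments of two words have to be aligned. We return to the root after each mark instead. The order of the marks then plays no role, and adding a set of numbers to the marks costs a single production. What remains is an inclusion between two sumsets. The encoding of formulas by such inclusions is in substance that of Stockmeyer and Meyer for integer expressions [16, 17]; see also Simon [15]. We include its proof.

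For the upper bound we evaluate matrix products modulo a small integer. This idea is due to Lipton and Zalcstein [5] and is known for compressed words in linear groups; see [3]. Here the modulus is simply absorbed into the universal quantifier. The upper bound in [8] is shorter on the page, because it quotes the free group algorithm at the point where we prove the elementary Lemma 1.

The proof of the main theorem ends with Section 6. Sections 7 and 8 reprove the PSPACE results of [8]. There, Lemma 2 replaces the hardness theorem quoted from [7], and Euler's theorem replaces the tree automaton on multisets of loops.

## 2 Preliminaries

For a finite alphabet $\Gamma$, let $\Gamma^{\pm}=\Gamma\cup\Gamma^{-1}$. We write $\varepsilon$ for the empty word, $w[1,i]$ for the prefix of $w$ of length $i\geq0$, and $\mathrm{Pref}(L)$ for the set of prefixes of words in $L$. Sums and differences of sets of integers are taken elementwise.

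**Complexity theory.** A language is in $\Pi_2^p$ if it is defined by a condition $\forall y\,\exists z\,R$, where $y,z$ have polynomial length and $R$ is decidable in polynomial time. Deciding the truth of formulas
$$\forall x_1\cdots\forall x_m\ \exists y_1\cdots\exists y_n\ (C_1\wedge\dots\wedge C_k)\tag{1}$$
is $\Pi_2^p$-complete under logspace reductions [16, 19]. Here each $C_j$ is a disjunction of exactly three literals, with repetitions allowed. With arbitrary quantifier prefixes the problem is PSPACE-complete [17]. By negation, this also holds for formulas whose matrix is in disjunctive normal form.

## 3 Free groups

Let $r(w)$ be the freely reduced form of $w\in(\Gamma^\pm)^*$. We identify the free group $\mathrm{FG}(\Gamma)$ with the set of reduced words. Its Cayley graph is a tree.

The matrices $U=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $U'=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a free group [14], and hence so do the conjugates $U^iU'U^{-i}$. Map the $i$-th letter of $\Gamma$ to $U^iU'U^{-i}$. This gives a morphism $h:(\Gamma^\pm)^*\to\mathrm{SL}_2(\mathbb Z)$ with $h(u)=h(v)$ if and only if $r(u)=r(v)$.

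The matrices $U,U'$ and their inverses have row-sum norm $3$. So the entries of $h(w)$ have absolute value at most $2^{C|w|}$, where $C=4|\Gamma|+2$. Let $h_q$ denote $h$ modulo $q$.

**Lemma 1.** *Let $W$ be a set of at most $N$ words of length at most $N$, where $N\geq 1$. There is an integer $q$ with $2\le q\le 2CN^3+1$ such that, for all $u,v\in W$, we have $h_q(u)=h_q(v)$ if and only if $r(u)=r(v)$.*

*Proof.* For each pair $\{u,v\}\subseteq W$ with $h(u)\ne h(v)$, choose a nonzero entry of the difference. Let $\Delta$ be the product of the absolute values of these entries, and let $K=CN^3$. Then $1\le\Delta\le(2^{CN+1})^{N^2/2}<4^K$.

Any $q\le2K+1$ that does not divide $\Delta$ will do. To see that one exists, we use the integral from [12]. If all of $1,\dots,2K+1$ divided $\Delta$, then termwise integration would show that $\Delta\int_0^1x^K(1-x)^K\,dx$ is a positive integer. This is impossible, since the integrand is at most $4^{-K}$. ∎

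## 4 Inverse monoids

A monoid is *inverse* if each element $x$ has a unique $x^{-1}$ with $xx^{-1}x=x$ and $x^{-1}xx^{-1}=x^{-1}$. The *Munn tree* of $w\in(\Gamma^\pm)^*$ is
$$\mathrm{MT}(w)=\{r(w[1,i])\mid 0\le i\le|w|\}.$$
It is the set of nodes of the Cayley tree visited by the path that starts at $\varepsilon$ and reads $w$.

**Theorem 1 (Munn [11]).** *Two words $u,v$ are equal in $\mathrm{FIM}(\Gamma)$ if and only if $r(u)=r(v)$ and $\mathrm{MT}(u)=\mathrm{MT}(v)$.*

Let $L\subseteq\Gamma^*$ be finite and nonempty. Note that its words contain no inverse letters. We say that $w$ *draws* $L$ if $r(w)=\varepsilon$ and $\mathrm{MT}(w)=\mathrm{Pref}(L)$.

**Lemma 2.** *Let $K,L\subseteq\Gamma^*$ be finite and nonempty, and let $v$ draw $L$.*

(a) *If $u$ draws $K$, then $uv$ draws $K\cup L$.*

(b) *The word $\prod_{p\in K}p\,v\,p^{-1}$ draws $KL$. The factors may be in any order and may be repeated.*

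*Proof.* (a) The path for $u$ ends at $\varepsilon$, so $\mathrm{MT}(uv)=\mathrm{MT}(u)\cup\mathrm{MT}(v)$.

(b) The path for $pvp^{-1}$ goes to $p$, visits $p\,\mathrm{Pref}(L)$, returns to $p$, and goes back to $\varepsilon$. Thus $pvp^{-1}$ draws $pL$. Now apply (a). ∎

## 5 Straight-line programs

An SLP $\mathbb A$ is an acyclic context-free grammar with one production for each nonterminal. It derives a single word $\mathrm{val}(\mathbb A)$. Its size $|\mathbb A|$ is the total length of the right-hand sides, and $|\mathrm{val}(\mathbb A)|\le2^{|\mathbb A|}$.

**Remark 1.** Given $\mathbb A$ and binary numbers $i,q$, one can compute $h_q(\mathrm{val}(\mathbb A)[1,i])$ in polynomial time. First compute, bottom-up, the length and the $h_q$-image of the word derived from each nonterminal. Then descend from the start symbol to position $i$, multiplying the images of the symbols passed on the left.

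**Remark 2.** Let $K_1,\dots,K_n\subseteq\Gamma^*$ be finite and nonempty. By Lemma 2(b), the SLP with start symbol $Z_1$ and productions
$$Z_i\to\prod_{p\in K_i}p\,Z_{i+1}\,p^{-1}\quad(1\le i\le n),\qquad Z_{n+1}\to\varepsilon\tag{2}$$
derives a word that draws $K_1\cdots K_n$. The words $p$ and $p^{-1}$ may themselves be given by SLPs.

## 6 Compressed word problem for $\mathrm{FIM}(\Gamma)$

**Theorem 2.** *If $\Gamma$ is finite and $|\Gamma|\ge2$, then the compressed word problem for $\mathrm{FIM}(\Gamma)$ is $\Pi_2^p$-complete under logspace reductions.*

*Proof.* **Upper bound.** Let $u,v$ be given by SLPs, and put $N=|u|+|v|+2$. Then $u=v$ in $\mathrm{FIM}(\Gamma)$ if and only if, for every $q$ with $2\le q\le2CN^3+1$,
$$h_q(u)=h_q(v)\quad\text{and}\quad\{h_q(u[1,i])\mid i\le|u|\}=\{h_q(v[1,j])\mid j\le|v|\}.$$
The condition is necessary by Theorem 1, because $h_q(w)$ depends only on $r(w)$. It is sufficient by Theorem 1 and Lemma 1, applied to the set of all prefixes of $u$ and $v$.

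The condition has the form $\forall q,i,j\ \exists i',j'$ followed by three equations between matrices. All these numbers have polynomially many bits, and the equations can be checked in polynomial time by Remark 1.

**Lower bound.** Let $\Phi$ be a formula of the form (1). Give each occurrence of a literal in $C_j$ the weight $4^{j-1}$, and let $\omega(\ell)$ be the total weight of the occurrences of the literal $\ell$. Put
$$X=\sum_{i=1}^m\{\omega(x_i),\omega(\neg x_i)\},\qquad Y=\sum_{i=1}^n\{\omega(y_i),\omega(\neg y_i)\},\qquad D=\sum_{j=1}^k4^{j-1}\{1,2,3\}.$$
Define the weight of an assignment as the total weight of the literals it makes true. Then $X$ and $Y$ are the sets of weights of assignments to the $x_i$ and to the $y_i$, respectively. Negating all values of the $y_i$ shows that $Y=c-Y$, where $c=\sum_i(\omega(y_i)+\omega(\neg y_i))$.

For an assignment to all variables, the $j$-th base-4 digit of the weight counts the true occurrences in $C_j$. There are no carries, as this count is at most $3$. So the assignment satisfies all clauses exactly when its weight lies in $D$. Therefore
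$$\Phi\text{ is true}\iff X\subseteq D-Y\iff c+X\subseteq D+Y.$$

Choose distinct letters $a,b\in\Gamma$, and write $a^S=\{a^s\mid s\in S\}$. Since $a^{S+S'}=a^Sa^{S'}$, each of the languages $a^{c+X}b$ and $a^{D+Y}b$ is a product of sets of at most three words. Thus (2) gives SLPs for a word $u$ that draws the first language and a word $v$ that draws the second. By Theorem 1 and Lemma 2(a),
$$uv=v\text{ in }\mathrm{FIM}(\Gamma)\iff\mathrm{Pref}(a^{c+X}b)\subseteq\mathrm{Pref}(a^{D+Y}b)\iff c+X\subseteq D+Y.$$

Finally, every exponent needed in (2) is a sum of terms $4^{j-1}$ that can be read off from $\Phi$. The words $a^{4^{j-1}}$ are derived by $A_1\to a$ and $A_{j+1}\to A_jA_jA_jA_j$, and their inverses likewise. So the SLPs for $uv$ and $v$ can be written down in logspace. ∎

## 7 Compressed word problems for $\mathrm{FIM}(\Gamma)/P$

A finite *idempotent presentation* $P$ is a finite set of relations $e=f$ with $r(e)=r(f)=\varepsilon$. Call $V\subseteq\mathrm{FG}(\Gamma)$ *closed* if
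$$g\,\mathrm{MT}(e)\subseteq V\iff g\,\mathrm{MT}(f)\subseteq V$$
for all $g\in\mathrm{FG}(\Gamma)$ and all relations of $P$. Let $\mathrm{cl}_P(V)$ be the least closed superset of $V$. Margolis and Meakin [10] proved that $u=v$ in $\mathrm{FIM}(\Gamma)/P$ if and only if $r(u)=r(v)$ and $\mathrm{cl}_P(\mathrm{MT}(u))=\mathrm{cl}_P(\mathrm{MT}(v))$.

**Theorem 3.** (a) *For each finite idempotent presentation $P$, the compressed word problem for $\mathrm{FIM}(\Gamma)/P$ is in PSPACE.*

(b) *For some $P$ with five generators and three relations, it is PSPACE-complete.*

When $w$ is given by an SLP, we name the nodes of $\mathrm{MT}(w)$ by positions in $w$. Equality and adjacency of nodes can be tested in polynomial space by trying all moduli in Lemma 1. The next lemma is an instance of the classical technique of halving trees [4].

**Lemma 3.** *Suppose the nodes of $T=\mathrm{MT}(w)$, with $w$ given by an SLP, are to receive labels of polynomial length. Suppose the labels are subject to constraints on single nodes and on adjacent pairs, all checkable in polynomial space. Then the existence of a valid labelling is decidable in PSPACE.*

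*Proof.* Consider a game with $\lfloor\log_2(|w|+1)\rfloor+1$ rounds. In each round Refuter names a node, and Prover labels it unless it already has a label. Prover wins if no constraint among the labelled nodes is violated. This game can be evaluated in polynomial space by depth-first search. If a valid labelling exists, Prover wins by following it.

Suppose none exists. Refuter maintains a nonempty subtree $S$ of unlabelled nodes such that all outside neighbours of $S$ are labelled and their labels have no valid extension to $S$. Initially $S=T$. She names a node of $S$ whose removal leaves components of size at most $|S|/2$. Unless Prover's answer violates a constraint, one of these components again has no valid extension, since otherwise the extensions could be combined. She continues with that component. As $|T|\le|w|+1$, this cannot go on through all rounds, so Prover loses. ∎

*Proof of Theorem 3.* (a) The test $r(u)=r(v)$ is in PSPACE by Lemma 1. By symmetry, it remains to decide, for each $z\in\mathrm{MT}(u)$, whether some closed $V\supseteq\mathrm{MT}(v)$ omits $z$. We describe $V$ locally, in the spirit of the tree automata of [9].

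Fix a ball $B$ around $\varepsilon$ that contains the Munn trees of all words in $P$, and label $g$ by $\lambda(g)=B\cap g^{-1}V$. A labelling of the Cayley tree by subsets of $B$ comes from a closed set if and only if:

1. for each relation $e=f$, a label contains $\mathrm{MT}(e)$ exactly when it contains $\mathrm{MT}(f)$;
2. for adjacent $g,g'$, the sets $g\lambda(g)$ and $g'\lambda(g')$ agree on $gB\cap g'B$.

Indeed, the nodes $g$ with $y\in gB$ form a subtree, so by condition 2 they all agree on whether $y\in V$.

Let $T=\mathrm{MT}(uu^{-1}v)=\mathrm{MT}(u)\cup\mathrm{MT}(v)$. The rest of the Cayley tree consists of disjoint branches, each attached to $T$ by one edge $(g,gx)$. Whether $\lambda(g)$ extends into that branch subject to conditions 1 and 2 depends only on $\lambda(g)$ and $x$. As $P$ is fixed, this information is a fixed finite table. Apply Lemma 3 to $T$ with conditions 1 and 2, this table, and the requirements $\varepsilon\notin\lambda(z)$ and $\varepsilon\in\lambda(g)$ for $g\in\mathrm{MT}(v)$.

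(b) Let $\Gamma=\{a_0,a_1,b_0,b_1,t\}$ and write $[p]=pp^{-1}$. The relations are
$$[a_0t][a_1t]=[a_0t][a_1t][t],\qquad [b_0t]=[b_0t][t],\qquad [b_1t]=[b_1t][t].$$
Let $\Phi=Q_1x_1\cdots Q_nx_n(D_1\vee\dots\vee D_k)$, where $k\ge1$ and each $D_j$ is a consistent conjunction of literals. An *assignment* is a word $p$ of length at most $n$ whose $i$-th letter is in $\{a_0,a_1\}$ if $Q_i=\forall$, and in $\{b_0,b_1\}$ otherwise. The subscript of this letter is the value of $x_i$. Call $p$ *true* if the formula remaining after these substitutions is true.

The assignments of length $n$ that satisfy $D_j$ form a product of $n$ sets of one or two letters. So (2) and Lemma 2(a) give, in logspace, an SLP for a word $w$ that draws $\{pt\mid p\text{ true},\ |p|=n\}$. Every true assignment is a prefix of a true assignment of length $n$, and thus belongs to $\mathrm{MT}(w)$.

The relations add $pt$ when both $pa_0t$ and $pa_1t$ are present, or when one of $pb_0t,pb_1t$ is present. These are the rules for evaluating the quantifiers. Hence $\mathrm{MT}(w)\cup\{pt\mid p\text{ true}\}$ is closed. By induction on $n-|p|$, it is contained in every closed superset of $\mathrm{MT}(w)$, so it equals $\mathrm{cl}_P(\mathrm{MT}(w))$. Therefore $w[t]=w$ in $\mathrm{FIM}(\Gamma)/P$ if and only if $\varepsilon$ is true, that is, if and only if $\Phi$ is true. ∎

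## 8 Rational subset membership problems

**Theorem 4.** *There is a fixed finitely generated submonoid of a free inverse monoid of finite rank for which membership of an SLP-compressed word is PSPACE-hard.*

*Proof.* Take $\Gamma$, $\Phi$ and $w$ from the proof of Theorem 3(b), add a letter $\#$, and let $T=\mathrm{MT}(w[\#])$. The following automaton walks on $T$. A move is allowed only if its path stays in $T$.

| From | Reading | To |
|---|---|---|
| $\downarrow$ | $a_0$, $b_0$ or $b_1$ | $\downarrow$ |
| $\downarrow$ | $[t]$ | $\uparrow$ |
| $\uparrow$ | $a_0^{-1}a_1$ | $\downarrow$ |
| $\uparrow$ | $a_1^{-1}$, $b_0^{-1}$ or $b_1^{-1}$ | $\uparrow$ |
| $\uparrow$ | $[\#]$ | $\star$ |
| $\star$ | any letter of $(\Gamma\cup\{\#\})^\pm$ | $\star$ |

For an assignment $p\in T$, the automaton can get from $(p,\downarrow)$ to $(p,\uparrow)$ within the subtree at $p$ if and only if $p$ is true. This follows by induction on $n-|p|$. At depth $n$, the only possible move is $[t]$. At an existential node, the automaton must go from $\downarrow$ to $\uparrow$ at one child. At a universal node, it must do so first at $pa_0$ and then at $pa_1$. Children missing from $T$ are false. Since $\#$ occurs only at the root, $(\varepsilon,\star)$ is reachable from $(\varepsilon,\downarrow)$ if and only if $\Phi$ is true.

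Now regard the three states as new generators, and put $E=[\downarrow][\uparrow][\star]$. Let $K$ consist of $\star^{-1}E\star$ and the words $s^{-1}ys'$ for all transitions $(s,y,s')$. Insert $E$ at the beginning of $w[\#]$ and after each of its letters. The resulting word $w'$ has a small SLP, and its Munn tree $T'$ is $T$ with three new leaves $g{\downarrow},g{\uparrow},g\star$ at every node $g$.

By Theorem 1, ${\downarrow}^{-1}w'\star$ lies in the submonoid generated by $K$ if and only if some word of $K^*$ labels a path in $T'$ from $\downarrow$ to $\star$ that visits all nodes. From a leaf $gs$, the only readable letter is $s^{-1}$. So each factor from $K$ either returns to the same leaf or simulates a move of the automaton. Such a path therefore yields a walk from $(\varepsilon,\downarrow)$ to $(\varepsilon,\star)$. Conversely, any such walk can be continued in state $\star$ to visit all of $T'$ and return. ∎

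**Theorem 5.** *Given an alphabet $\Gamma$, an SLP for a word $w$ and a nondeterministic finite automaton $\mathcal A$ over $\Gamma^\pm$, one can decide in PSPACE whether $\mathcal A$ accepts a word equal to $w$ in $\mathrm{FIM}(\Gamma)$.*

*Proof.* Let $T=\mathrm{MT}(w)$, and let $Q$ be the state set of $\mathcal A$. Form the directed graph on $T\times Q$ with an edge $(g,p)\to(gx,p')$ for every transition $(p,x,p')$ with $g,gx\in T$. Call $\{g\}\times Q$ the *fibre* of $g$. By Theorem 1, we must decide whether some walk from $y_0=(\varepsilon,p_0)$ to $y_1=(r(w),f)$ meets all fibres. Here $p_0$ is the initial state, and we try each final state $f$.

Cut such a walk at its first visit to each fibre, and replace each piece by a shortest walk with the same ends. Its length is then at most $N=(|w|+1)^2|Q|$; compare [2].

We describe the walk by a flow with ranks, as is usual for Parikh images [18]. Assign numbers $\mu(e),\tau(y)\in\{0,\dots,N\}$ to the edges and vertices. Call a vertex *used* if it is $y_0$ or lies on an edge with $\mu(e)>0$. We require:

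1. At each vertex $y$, outgoing minus incoming $\mu$ equals $1_{y=y_0}-1_{y=y_1}$.
2. Every used $y\ne y_0$ is entered by an edge $e:y'\to y$ with $\mu(e)>0$ and $\tau(y')<\tau(y)$.
3. Every fibre contains a used vertex.

A walk gives such numbers: take its edge multiplicities and its times of first visit. Conversely, by condition 2 all used vertices are reachable from $y_0$ along edges with $\mu(e)>0$. By condition 1 and Euler's theorem, some walk from $y_0$ to $y_1$ traverses each edge $e$ exactly $\mu(e)$ times. By condition 3, it meets all fibres.

Label each $g\in T$ with the values of $\mu$ on the edges touching its fibre, and with the values of $\tau$ on its own and the neighbouring fibres. These labels have polynomial length. Conditions 1–3 constrain single labels, and adjacent labels must agree on the values they share. Lemma 3 completes the proof. ∎

## References

1. P. Berman, M. Karpinski, L. Larmore, W. Plandowski, W. Rytter. On the complexity of pattern matching for highly compressed two-dimensional texts. *J. Comput. Syst. Sci.* 65 (2002).
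2. V. Diekert, M. Lohrey, A. Miller. Partially commutative inverse monoids. *Semigroup Forum* 77 (2008).
3. D. König, M. Lohrey. Evaluating matrix circuits. arXiv:1502.03540.
4. P. Lewis, R. Stearns, J. Hartmanis. Memory bounds for recognition of context-free and context-sensitive languages. *Symp. Switching Circuit Theory and Logical Design*, 1965.
5. R. Lipton, Y. Zalcstein. Word problems solvable in logspace. *J. ACM* 24 (1977).
6. M. Lohrey. Word problems and membership problems on compressed words. *SIAM J. Comput.* 35 (2006).
7. M. Lohrey. Leaf languages and string compression. *Inf. Comput.* 209 (2011).
8. M. Lohrey. Compressed word problems for inverse monoids. *MFCS 2011*; arXiv:1106.1000.
9. M. Lohrey, N. Ondrusch. Inverse monoids: decidability and complexity of algebraic questions. *Inf. Comput.* 205 (2007).
10. S. Margolis, J. Meakin. Inverse monoids, trees and context-free languages. *Trans. Amer. Math. Soc.* 335 (1993).
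11. W. D. Munn. Free inverse semigroups. *Proc. London Math. Soc.* 29 (1974).
12. M. Nair. On Chebyshev-type inequalities for primes. *Amer. Math. Monthly* 89 (1982).
13. W. Plandowski. Testing equivalence of morphisms on context-free languages. *ESA 1994*.
14. I. N. Sanov. A property of a representation of a free group. *Dokl. Akad. Nauk SSSR* 57 (1947).
15. H. U. Simon. On the containment problem for linear sets. arXiv:1710.04533.
16. L. Stockmeyer. The polynomial-time hierarchy. *Theor. Comput. Sci.* 3 (1976).
17. L. Stockmeyer, A. Meyer. Word problems requiring exponential time. *STOC 1973*.
18. K. N. Verma, H. Seidl, T. Schwentick. On the complexity of equational Horn clauses. *CADE 2005*.
19. C. Wrathall. Complete sets and the polynomial-time hierarchy. *Theor. Comput. Sci.* 3 (1976).
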